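\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\title{Amicable tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A25; Secondary 11N37}
\keywords{Amicable tuples, harmonious pairs, sum-of-divisors function}

\begin{document}
\begin{abstract}
Following Dickson, call positive integers $n_1,\dots,n_k$ an \textsf{amicable $k$-tuple} if $\sigma(n_1)=\dots=\sigma(n_k)=n_1+\dots+n_k$. Erd\H{o}s proved in 1955 that almost no integer belongs to an amicable pair. We prove that almost no integer belongs to an amicable tuple of any length, and that those which do have a finite reciprocal sum. For each fixed $k\ge3$, we show that at most
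\[ x\exp\{-(c_k+o(1))\log x\,\log\log\log x/\log\log x\} \]
integers up to $x$ belong to an amicable $k$-tuple, where $c_k>0$ is explicit.
\end{abstract}
\maketitle

\section{Introduction}

Write $\sigma(n)$ for the sum of the positive divisors of $n$. The amicable pairs of antiquity, such as $220$ and $284$, are the solutions in distinct integers of $\sigma(n)=\sigma(n')=n+n'$. In 1913, Dickson \cite{Dickson1913} enlarged the circle of friends. For $k\ge2$, he called $n_1,\dots,n_k$ an \textsf{amicable $k$-tuple} if the proper divisors of each member add up to the sum of the other members. Equivalently,
\[ \sigma(n_1)=\dots=\sigma(n_k)=n_1+\dots+n_k. \]
For instance, $1980$, $2016$, $2556$ is an amicable triple, the common value being $6552$. We do not require the $n_i$ to be distinct.

Let $A_k(x)$ count the $n\le x$ that belong to an amicable $k$-tuple. For $k=2$ there is a long line of upper bounds, beginning with Kanold \cite{Kanold1954}. Its main stages are shown in Table~\ref{tab:history}, where $\log_j$ is the $j$-fold iterated logarithm and
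\[ L(x):=\exp(\log x\,\log_3x/\log_2x). \]

\begin{table}[!ht]
\centering
\caption{Results on amicable pairs, and their counterparts for longer tuples.}
\label{tab:history}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular*}{\textwidth}{@{\extracolsep{\fill}}llll@{}}
\toprule
Result for pairs & Author & Year & Counterpart\\
\midrule
$A_2(x)=o(x)$ & Erd\H{o}s \cite{Erdos1955} & 1955 & Theorem~\ref{thm:all}\\
The reciprocal sum is finite & Pomerance \cite{Pomerance1981} & 1981 & Theorem~\ref{thm:all}\\
$A_2(x)\le x\exp\{-(\log x)^{1/2+o(1)}\}$ & Pomerance \cite{Pomerance2015} & 2015 & Theorem~\ref{thm:all}\\
$A_2(x)\le xL(x)^{-1/2+o(1)}$ & Pollack \cite{Pollack2026} & 2026 & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular*}
\end{table}

All of these arguments use that the partner of $n$ is $\sigma(n)-n$, so that a divisor of the partner imposes a congruence on $n$ and $\sigma(n)$. When $k\ge3$, only the sum of the partners is known, and we are aware of no earlier proof even that $A_3(x)=o(x)$. The closest result is due to Pollack \cite{Pollack2015}, who showed that the common $\sigma$-values of amicable tuples have relative density zero in the range of $\sigma$. This does not control $A_k(x)$, since a thin set of $\sigma$-values can have a preimage of density $1$. In another direction, Suzuki \cite{Suzuki2018} bounded the members of an amicable tuple in terms of their number of prime factors.

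We obtain, for every $k$, a bound of the same shape as the last one in the table.

\begin{theorem}\label{thm:main}
Fix $k\ge3$, and put $c_k:=(8k)^{-2k}$. Then, as $x\to\infty$,
\[ A_k(x)\le xL(x)^{-c_k+o(1)}. \]
\end{theorem}

We can also treat all lengths at once. Let $A_*(x)$ count the $n\le x$ that belong to an amicable $k$-tuple for at least one $k\ge2$.

\begin{theorem}\label{thm:all}
There is an absolute constant $c>0$ such that, for all large $x$,
\[ A_*(x)\le x\exp\{-c\sqrt{\log x}/\log_2x\}. \]
In particular, the integers that belong to an amicable tuple have asymptotic density zero, and the sum of their reciprocals converges.
\end{theorem}

The constant $c_k$ is surely far from optimal, but there is reason to think that a power of $L(x)$ is the right kind of saving. Our proof of Theorem~\ref{thm:main} applies, uniformly in $\lambda>0$, to the system
\begin{equation}\label{eq:lambda}
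\sigma(n_1)=\dots=\sigma(n_k)=M,\qquad n_1+\dots+n_k=\lambda M.
\end{equation}
(The case $\lambda=k-1$ is Yanney's definition of an amicable tuple \cite{Yanney1923}.) It is conjectured that some $M\le x$ has $N\ge x/L(x)^{1+o(1)}$ preimages under $\sigma$; see \cite{Pomerance1980} and \cite[\S1]{Pollack2026}. If so, at least $N^k/(kx)$ ordered $k$-tuples of these preimages have the same sum, and they have at least $N^2/(kx)\ge x/L(x)^{2+o(1)}$ distinct first entries. On that conjecture, the uniform version of Theorem~\ref{thm:main} becomes false if $c_k$ is replaced by a constant exceeding $2$.

The method does not need the $\sigma(n_i)$ to be exactly equal. Kozek, Luca, Pollack, and Pomerance \cite{KLPP2015} call $n,n'$ a \textsf{harmonious pair} if $n/\sigma(n)+n'/\sigma(n')=1$. They showed that at most $x\exp\{-(\log x)^{1/12+o(1)}\}$ integers belong to a harmonious pair contained in $[1,x]$. We improve this as follows.

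\begin{theorem}\label{thm:harmonious}
As $x\to\infty$, the number of harmonious pairs contained in $[1,x]$ is at most $xL(x)^{-c_2+o(1)}$, where $c_2:=16^{-4}$.
\end{theorem}

\subsection*{Definitions and notation}
We reserve $p$ and $q$ for primes. A \textsf{component} of $n$ is a prime power $p^e>1$ with $p^e\parallel n$. We use $\Omega$, $\tau$, and $\phi$ in their usual senses, and we put
\[ f(n):=n/\sigma(n). \]
Throughout, $x$ is large and $y:=\log x$. Let $H$ be the completely multiplicative function with $H(p)=\min\{p,y\}$. Thus $H(d)\le H(v)\le v$ whenever $d\mid v$. For a positive integer $D$, we let
\[ \mathcal L(D):=\{m\ge1:\sigma(m)\mid D\}. \]
The \textsf{position} of an element in a finite set of integers is its place when the set is listed in increasing order.

We use without comment that $\tau(v)\le v^{o(1)}$ and $f(v)\gg1/\log_2(3v)$ \cite[Theorems 315 and 323]{HardyWright2008}. Since there are $O(t^{1/2})$ squarefull numbers up to $t$, the squarefull numbers exceeding $Z$ have reciprocal sum $O(Z^{-1/2})$. As $p^e<\sigma(p^e)<2p^e$, one consequence is that
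\begin{equation}\label{eq:powers}
\#\{M\le X:\ \sigma(p^e)\mid M\text{ for some $p^e$ with $e\ge2$ and $\sigma(p^e)\ge Z$}\}\ll XZ^{-1/2}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

We begin with four lemmas. The weight $H$ comes from \cite{Pollack2026}, as does the technique of discarding the $n$ with $H(\sigma(n))$ large in order to save a power of $x$ on the rest. The first lemma is \cite[Lemma 2]{Pollack2026} with the restriction to squarefree numbers removed. We include Pollack's argument for completeness.

\begin{lemma}\label{lem:rankin}
Fix $0<\kappa\le1$. At most $xL(x)^{-\kappa+o(1)}$ integers $n\le x$ have $H(\sigma(n))>x^\kappa$.
\end{lemma}

\begin{proof}
Put $\Lambda:=\log_2x/(\log_3x)^2$ and $\delta:=1/\log_2x$, and define $\theta$ by $y^\theta=\Lambda$. Then $\theta=o(1)$, $x^\theta=L(x)^{1+o(1)}$, and $x^\delta=L(x)^{o(1)}$. Since $H(p)^\theta\le\min\{p^\theta,\Lambda\}$, the Euler product gives
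\[ \sum_{v\ge1}\frac{H(v)^\theta}{v^{1+\delta}}\le\exp\{\Lambda\log\zeta(1+\delta)+O(1)\}=(\log x)^{o(1)}. \]
Hence
\[ \sum_{b\text{ squarefree}}\frac{H(\sigma(b))^\theta}{b^{1+\delta}}\le\exp\Bigg\{4\sum_p\frac{H(p+1)^\theta}{(p+1)^{1+\delta}}\Bigg\}\le L(x)^{o(1)}. \]
Write $n=Bb$, with $B$ squarefull, $b$ squarefree, and $\gcd(B,b)=1$. Only $O(x/L(x))$ integers $n\le x$ have $B>L(x)^2$. For the others, $H(\sigma(B))\le\sigma(B)\le L(x)^4$, so $H(\sigma(n))>x^\kappa$ forces $H(\sigma(b))>x^\kappa L(x)^{-4}$. Given $B$, the number of such $b\le x/B$ is at most
\[ (x/B)^{1+\delta}\,(x^\kappa L(x)^{-4})^{-\theta}L(x)^{o(1)}\le(x/B)L(x)^{-\kappa+o(1)}. \]
Summing over squarefull $B$ completes the proof.
\end{proof}

The weight $H$ also controls the number of $\sigma$-preimages. For related bounds obtained by counting factorizations, see \cite{LucaPollack2011}.

\begin{lemma}\label{lem:list}
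Uniformly for $D\le x^2$, we have $\#\mathcal L(D)\le H(D)x^{o(1)}$.
\end{lemma}

\begin{proof}
Write $D=D_0q_1\cdots q_r$, where each $q_\nu>y$ and $D_0$ has no prime factor exceeding $y$. Then $H(D)=D_0y^r$ and $r\le2\log x/\log_2x$.

Let $m\in\mathcal L(D)$. Write $m=m_0p_1^{e_1}\cdots p_h^{e_h}$, where the $p_i^{e_i}$ are those components of $m$ for which $\sigma(p_i^{e_i})$ has a prime factor exceeding $y$. There are disjoint nonempty sets $S_1,\dots,S_h\subset\{1,\dots,r\}$ and positive integers $d_1,\dots,d_h$ with
\[ \sigma(p_i^{e_i})=d_i\prod_{\nu\in S_i}q_\nu,\qquad \sigma(m_0)d_1\cdots d_h\mid D_0. \]
We number the components so that $\min S_1<\dots<\min S_h$. Since $e$ and $\sigma(p^e)$ determine $p$, the integer $m$ is determined by $m_0$ and the $S_i$, $d_i$, and $e_i$.

There are at most $(r+1)^r\le y^r$ choices for $h$ and $S_1,\dots,S_h$. Fix $0<\varepsilon<1$. Since $m_0d_1\cdots d_h\le D_0$ and $h\le r$, there are at most $D_0^{1+\varepsilon}\zeta(1+\varepsilon)^{r+1}$ choices for $m_0,d_1,\dots,d_h$. Since $e_1+\dots+e_h\le3\log x$, the number of choices for the exponents is at most
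\[ x^{3\varepsilon}\Bigg(\sum_{j\ge1}\exp(-\varepsilon j)\Bigg)^h\le x^{3\varepsilon}\varepsilon^{-r}. \]
As $r=o(\log x)$, it follows that $\#\mathcal L(D)\le H(D)x^{5\varepsilon+o(1)}$, and $\varepsilon$ is arbitrary.
\end{proof}

The third lemma is a theorem of Wirsing \cite{Wirsing1959}; see also \cite[Theorem B]{Pollack2011}.

\begin{lemma}\label{lem:wirsing}
For $X\ge3$ and any real number $u$, the number of $n\le X$ with $f(n)=u$ is at most $\exp\{O(\log X/\log_2X)\}$. The implied constant is absolute.
\end{lemma}

Our power saving comes from the next lemma. The second half of its proof is the familiar Cauchy--Schwarz proof of (a form of) Erd\H{o}s's box theorem \cite{Erdos1964}.

\begin{lemma}\label{lem:box}
Let $Z_1,\dots,Z_s$ be finite sets, each with at least $U\ge1$ elements, and let $E\subset Z_1\times\dots\times Z_s$. Suppose that $u_t,v_t\colon E\to\mathbb R$, for $1\le t\le s$, satisfy
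\begin{equation}\label{eq:separated}
u_1v_1+\dots+u_sv_s=a\quad\text{on $E$},
\end{equation}
where $a$ is a nonzero constant. Suppose also that, for each $t$,
\begin{itemize}
\item $u_t$ depends only on the $t$th coordinate, and is an injective function of that coordinate;
\item $v_t$ depends only on the coordinates other than the $t$th.
\end{itemize}
Then $\#E\le(s/U)^{2^{-s}}\prod_{t=1}^s\#Z_t$.
\end{lemma}

\begin{proof}
We claim that $E$ contains no box $\prod_t\{z_t,z_t'\}$ with $z_t\ne z_t'$ for every $t$. Given such a box, put
\[ w_t(z_t):=u_t(z_t'),\qquad w_t(z_t'):=-u_t(z_t). \]
Multiply \eqref{eq:separated} at each vertex by $w_1\cdots w_s$, and add over the $2^s$ vertices. The contributions of $u_tv_t$ cancel in pairs, on matching vertices that differ only in the $t$th coordinate. We are left with
\[ 0=a\prod_{t=1}^s\big(u_t(z_t')-u_t(z_t)\big), \]
which is impossible. This proves the claim.

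Now choose all $z_t,z_t'\in Z_t$ uniformly and independently. For $0\le t\le s$, let $P_t$ be the probability that
\[ \prod_{i\le t}\{z_i,z_i'\}\times\prod_{i>t}\{z_i\}\subset E. \]
Conditionally on all variables except $z_{t+1}$ and $z_{t+1}'$, the event defining $P_{t+1}$ is the intersection of two independent copies of the event defining $P_t$. So $P_{t+1}\ge P_t^2$, by the Cauchy--Schwarz inequality, and hence $P_s\ge P_0^{2^s}$. By the claim, $P_s$ is at most the probability that $z_t=z_t'$ for some $t$, which is at most $s/U$. Since $P_0=\#E/\prod_t\#Z_t$, the lemma follows.
\end{proof}

An amicable tuple satisfies $f(n_1)+\dots+f(n_k)=1$, and we wish to put this equation in the form \eqref{eq:separated}. The variables will be divisors of the common $\sigma$-value. The difficulty is that each $n_i$ distributes the prime factors of that value among its components in its own way, and these $k$ distributions need have nothing in common. The following proposition finds large divisors that are compatible with all of them. For $k\ge2$, put
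\[ \eta:=\frac1{4k^2},\qquad\beta:=\frac{\eta^k}{2},\qquad\gamma:=\frac{\beta}{2^{k+2}}=8^{k-1}c_k. \]

\begin{proposition}\label{prop:structure}
Let $k\ge2$, and let $G>1$ be a common divisor of $\sigma(n_1),\dots,\sigma(n_k)$. Then we can split $\{1,\dots,k\}$ into disjoint sets $I$ and $J$, one of which may be empty, and find integers
\[ Q_t\ge G^\beta\quad(t\in J\cup\{0\}),\qquad\text{with}\qquad Q:=\prod_tQ_t\ \text{ dividing }G, \]
and factorizations $n_i=m_iR_i$ with $\gcd(m_i,R_i)=1$, such that
\begin{itemize}
\item for $i\in I$, the number $R_i$ is a prime power and $Q\mid\sigma(R_i)$;
\item for $j\in J$, we have $Q_j\mid\sigma(R_j)$ and $Q/Q_j\mid\sigma(m_j)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $G=q_1\cdots q_w$. For $S\subset\{1,\dots,w\}$, put $G_S:=\prod_{\nu\in S}q_\nu$ and $\mu(S):=\log G_S/\log G$.

Fix $i$. Since $G\mid\sigma(n_i)$, we can assign each index $\nu$ to a component of $n_i$ in such a way that the product of the $q_\nu$ assigned to $p^e$ divides $\sigma(p^e)$. The nonempty sets of indices assigned to the various components will be called the \textsf{$i$-blocks}. If $T$ is a union of $i$-blocks and $R$ is the product of the corresponding components, then
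\begin{equation}\label{eq:blocks}
G_T\mid\sigma(R),\qquad G/G_T\mid\sigma(n_i/R).
\end{equation}

Choose $I\subset\{1,\dots,k\}$ as large as possible subject to the following condition: some set $S$ with $\mu(S)\ge\eta^{\#I}$ is contained in a single $i$-block for each $i\in I$. (The empty set $I$ qualifies.) Fix such an $S$, and let $J$ be the complement of $I$. For $i\in I$, let $R_i$ be the component of $n_i$ whose block contains $S$, so that $G_S\mid\sigma(R_i)$. If $J$ is empty, we finish by taking $Q_0:=G_S$.

Suppose that $J$ is nonempty, so that $\mu(S)\ge\eta^{k-1}$. Let $j\in J$. By the maximality of $I$, each $j$-block meets $S$ in a set of measure less than $\eta^{\#I+1}\le\eta\mu(S)$. We may therefore collect $j$-blocks greedily into disjoint unions $T$, which we call \textsf{$j$-bundles}, each satisfying
\[ \eta\mu(S)\le\mu(S\cap T)<2\eta\mu(S), \]
until the uncovered part of $S$ has measure less than $\eta\mu(S)$. The number of $j$-bundles exceeds $(1-\eta)/(2\eta)=2k^2-\frac12$, and so is at least $2k^2$.

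Select a $j$-bundle $T_j$ uniformly at random, independently for each $j\in J$. If $t\in J$ and $t\ne j$, then a given index lies in $T_t$ with probability at most $1/(2k^2)$, whatever the value of $T_j$. Hence
\[ \sum_{\substack{j,t\in J\\ j\ne t}}\frac{\mu(S\cap T_j\cap T_t)}{\mu(S\cap T_j)} \]
has expected value at most $\frac12$. Fix a selection for which this sum is at most $\frac12$, and put
\[ S_0:=S\setminus\bigcup_{t\in J}T_t,\qquad S_j:=(S\cap T_j)\setminus\bigcup_{t\in J\setminus\{j\}}T_t\quad(j\in J). \]
These are disjoint subsets of $S$, with
\[ \mu(S_0)\ge(1-2k\eta)\mu(S)\ge\beta,\qquad\mu(S_j)\ge\tfrac12\mu(S\cap T_j)\ge\tfrac12\eta\mu(S)\ge\beta. \]
Let $Q_t:=G_{S_t}$. Then $Q\mid G_S$, which gives the assertion for $i\in I$. For $j\in J$, let $R_j$ be the product of the components of $n_j$ corresponding to $T_j$. The bundle $T_j$ contains $S_j$ and is disjoint from every other $S_t$. So the assertion for $j$ follows from \eqref{eq:blocks}.
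\end{proof}

We now count the possible $\sigma$-values. The statement is made general enough to serve for Theorem~\ref{thm:harmonious} as well.

\begin{proposition}\label{prop:count}
Fix $k\ge2$ and $\kappa>0$. Let $x\le X\le x^2$, and let $\lambda$ be real. Consider the integers $M\le X$ with $H(M)\le x^\kappa$ for which there are $n_1,\dots,n_k\in\mathcal L(M)$ satisfying
\[ \gcd(\sigma(n_1),\dots,\sigma(n_k))\ge x^{1/2},\qquad f(n_1)+\dots+f(n_k)=\lambda. \]
The number of these $M$ is at most $Xx^{2k\kappa-\gamma+o(1)}$, uniformly in $X$ and $\lambda$.
\end{proposition}

The plan is to apply Lemma~\ref{lem:box} with $u_j=f(R_j)$ and $v_j=f(m_j)$. Once $M/Q$ is fixed, $Q_j$ confines $R_j$ to a short list, and the remaining $Q_t$ confine $m_j$ to a short list. By fixing positions in these lists, we make $R_j$ and $m_j$ into functions of the appropriate variables.

\begin{proof}
For each $M$ under consideration, fix one tuple $n_1,\dots,n_k$, and fix one decomposition as in Proposition~\ref{prop:structure}, with $G:=\gcd(\sigma(n_1),\dots,\sigma(n_k))$. Then $Q\mid M$ and each $Q_t\ge x^{\beta/2}$. Write
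\[ M=M_0Q. \]
By \eqref{eq:powers}, at the cost of discarding $O(Xx^{-\beta/4})$ values of $M$, we may assume that $R_i$ is prime for every $i\in I$. This is acceptable, as $\beta/4\ge\gamma$.

For every $i$, we have $\sigma(m_i)\sigma(R_i)\mid M_0Q$. When $i\in I$, write $R_i+1=d_iQ$. Then
\[ d_i\mid M_0,\qquad m_i\in\mathcal L(M_0). \]
When $j\in J$, the relations $Q/Q_j\mid\sigma(m_j)$ and $Q_j\mid\sigma(R_j)$ give the first two of the inclusions
\begin{equation}\label{eq:lists}
R_j\in\mathcal L(M_0Q_j),\qquad m_j\in\mathcal L(M_0Q/Q_j),\qquad Q_j\in\mathcal D(f(R_j)).
\end{equation}
In the third, $\mathcal D(u)$ denotes the set of positive integers that divide $\sigma(R)$ for some $R\le X$ with $f(R)=u$. By Lemma~\ref{lem:wirsing} and the divisor bound, $\#\mathcal D(u)\le x^{o(1)}$ uniformly in $u$. Each set $\mathcal L(D)$ above has $D\mid M$, and so has at most $x^{\kappa+o(1)}$ elements by Lemma~\ref{lem:list}.

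Define the \textsf{type} of $M$ to consist of the following data:
\begin{itemize}
\item the integer $M_0$ and the set $I$;
\item the powers of two $U_t$ with $U_t\le Q_t<2U_t$, for $t\in J\cup\{0\}$;
\item the integers $d_i$ and $m_i$, for $i\in I$;
\item the positions of $R_j$, $m_j$, and $Q_j$ in the respective sets in \eqref{eq:lists}, for $j\in J$.
\end{itemize}
For each $M_0$, at most $x^{2k\kappa+o(1)}$ types occur.

Fix a type that occurs. Let $Z_t$ be the set of integers in $[U_t,2U_t)$, and let $E\subset\prod_tZ_t$ be the set of vectors $(Q_t)_{t\in J\cup\{0\}}$ arising from the $M$ of this type. As $M=M_0\prod_tQ_t$, these $M$ correspond bijectively to the points of $E$. We may thus regard $R_j$ and $m_j$ as functions on $E$.

For $i\in I$, we have $f(n_i)=f(m_i)(1-1/(d_iQ))$. So the equation $\sum_if(n_i)=\lambda$ becomes
\begin{equation}\label{eq:reduced}
-\frac bQ+\sum_{j\in J}f(R_j)f(m_j)=a,\qquad\text{where}\quad a:=\lambda-\sum_{i\in I}f(m_i),\quad b:=\sum_{i\in I}\frac{f(m_i)}{d_i}.
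\end{equation}
Both $a$ and $b$ depend only on the type. Moreover, $a\ne0$. Indeed, if $J$ is empty, then $b>0$ and $a=-b/Q<0$. If $J$ is nonempty, then the sum over $j$ in \eqref{eq:reduced} is $\gg1/\log_2x$, while $b/Q\le kx^{-\beta/2}$, and so $a>0$.

Equation \eqref{eq:reduced} has the form \eqref{eq:separated}, with
\[ u_0:=\frac1{Q_0},\qquad v_0:=-b\prod_{j\in J}\frac1{Q_j},\qquad u_j:=f(R_j),\qquad v_j:=f(m_j)\quad(j\in J). \]
The hypotheses of Lemma~\ref{lem:box} are clear for $u_0$ and $v_0$. Let $j\in J$. The position of $R_j$ in $\mathcal L(M_0Q_j)$ is fixed, so $u_j$ depends only on $Q_j$. The position of $Q_j$ in $\mathcal D(u_j)$ is fixed, so $u_j$ determines $Q_j$. Finally, the position of $m_j$ in $\mathcal L(M_0Q/Q_j)$ is fixed, so $v_j$ depends only on the $Q_t$ with $t\ne j$.

We apply Lemma~\ref{lem:box} with $s=\#J+1\le k+1$ and $U=\frac12x^{\beta/2}$. Since $\prod_tU_t\le X/M_0$, we obtain
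\[ \#E\ll_k\big(x^{-\beta/2}\big)^{2^{-k-1}}\prod_tU_t\le x^{-\gamma}X/M_0. \]
The proposition follows on summing over the types with a given $M_0$, and then over $M_0\le X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the general system \eqref{eq:lambda}, of which amicable tuples are the case $\lambda=1$. If $n\le x$, then $\sigma(n)\le x\log x$. Replacing $x$ by $x\log x$ affects only the $o(1)$ in the asserted bound. So it is enough to prove that bound for the number of $n$ that occur in a solution of \eqref{eq:lambda} with $M=\sigma(n)\le x$.

Put $\kappa:=c_k$. By Lemma~\ref{lem:rankin}, all but $xL(x)^{-\kappa+o(1)}$ of these $n$ satisfy $n\ge x^{1/2}$ and $H(\sigma(n))\le x^\kappa$. For such an $n$, the value $M=\sigma(n)$ is counted by Proposition~\ref{prop:count}, with $X=x$. By Lemma~\ref{lem:list}, each such $M$ arises from at most $x^{\kappa+o(1)}$ integers $n$. The number of remaining $n$ is therefore at most
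\[ x^{1+(2k+1)\kappa-\gamma+o(1)}. \]
Since $\gamma=8^{k-1}\kappa>(2k+1)\kappa$, this is smaller than $x$ by a fixed power of $x$, and the theorem is proved.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}

When $k$ is allowed to grow, the exponent $\gamma$ soon becomes too small to be useful. We work instead with a single variable, the largest prime factor of the common $\sigma$-value. Large prime factors of $\sigma$-values and $\phi$-values play a similar role in \cite{Pomerance1981} and \cite{EPS1987}. We first record an estimate of a standard kind.

\begin{lemma}\label{lem:omega}
For $W\ge(\log x)^{1/3}$, the number of $n\le x$ with $\Omega(\sigma(n))>W$ is $O(x\exp\{-W/12\})$.
\end{lemma}

\begin{proof}
Put $z:=5/4$. Then $z^{\Omega(v)}=\sum_{d\mid v}g(d)$, where $g$ is multiplicative with $g(q^e)=z^{e-1}/4$. By the Brun--Titchmarsh inequality \cite[Theorem 3.9]{MontgomeryVaughan2007} and partial summation, the primes $p\le x$ with $p\equiv-1\pmod d$ have reciprocal sum $O(\log_2x/\phi(d))$, uniformly in $d$. Hence, by Mertens' theorem,
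\begin{equation}\label{eq:moment}
\sum_{p\le x}\frac{z^{\Omega(p+1)}}p\ll\log_2x\sum_{d\le x+1}\frac{g(d)}{\phi(d)}\ll(\log x)^{1/4}\log_2x=o(W).
\end{equation}
Write $n=Bb$ as in the proof of Lemma~\ref{lem:rankin}. The number of $n\le x$ with $B>2^{W/4}$ is $O(x2^{-W/8})$. For the others, $\sigma(B)\le B^2\le2^{W/2}$, so $\Omega(\sigma(n))>W$ forces $\Omega(\sigma(b))>W/2$. By \eqref{eq:moment}, the number of such $n$ is at most
\[ \sum_{B\text{ squarefull}}\frac xB\,z^{-W/2}\prod_{p\le x}\Bigg(1+\frac{z^{\Omega(p+1)}}p\Bigg)\le xz^{-W/2}\exp\{o(W)\}. \]
Both $\frac18\log2$ and $\frac12\log z$ exceed $\frac1{12}$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
As before, it is enough to count those members $n$ of amicable tuples for which $M:=\sigma(n)\le x$. Every member $n_i$ of such a tuple has $n_i/M=f(n_i)\gg1/\log_2x$. So the length of the tuple is at most some $K=O(\log_2x)$. Put
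\[ W:=c_0\sqrt{\log x}/\log_2x, \]
where $c_0>0$ is a small constant to be chosen. By Lemma~\ref{lem:omega}, apart from $O(x\exp\{-W/12\})$ values of $n$, we have $M\ge x^{1/2}$ and $\Omega(M)\le W$. The largest prime factor $Q$ of $M$ then satisfies $Q\ge x^{1/(2W)}$. Write $M=M_0Q$.

We need a cruder form of Lemma~\ref{lem:list}. Suppose that $D\le x$ and $\Omega(D)\le W$. To specify $m\in\mathcal L(D)$, it suffices to say which prime factors of $D$, listed with multiplicity, make up $\sigma(p^e)$ for each component $p^e$ of $m$, and to give the exponents $e$. There are at most $W$ components, and each $e\le2\log x$. Hence
\begin{equation}\label{eq:crude}
\#\mathcal L(D)\le(W+1)^W(2\log x)^W\le(\log x)^{2W}=:N.
\end{equation}

For each remaining $M$, fix an amicable tuple $n_1,\dots,n_k$ with common $\sigma$-value $M$. Each $n_i$ has a component $R_i$ with $Q\mid\sigma(R_i)$. By \eqref{eq:powers}, all the $R_i$ are prime, except for $O(x^{1-1/(4W)})$ values of $M$. When they are prime, we have
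\[ n_i=m_i(d_iQ-1),\qquad\text{where}\quad m_i\in\mathcal L(M_0),\quad d_i=M_0/\sigma(m_i). \]
The equation $n_1+\dots+n_k=M_0Q$ now reads
\[ Q\Bigg(\sum_{i=1}^km_id_i-M_0\Bigg)=\sum_{i=1}^km_i. \]
The right-hand side is positive, so $M_0$ and $m_1,\dots,m_k$ determine $Q$. There are at most $x^{1-1/(2W)}$ choices for $M_0$. For each of them, \eqref{eq:crude} leaves at most $N^{K+1}$ choices for $k$ and $m_1,\dots,m_k$.

Altogether there are $O(x^{1-1/(4W)}N^{K+1})$ values of $M$, and by \eqref{eq:crude} each arises from at most $N$ integers $n$. So the number of remaining $n$ is
\[ \ll x\exp\Big\{-\frac{\log x}{4W}+O\big(W(\log_2x)^2\big)\Big\}=x\exp\Big\{-\Big(\frac1{4c_0}-O(c_0)\Big)\sqrt{\log x}\,\log_2x\Big\}, \]
with absolute implied constants. For $c_0$ small enough, this is $O(x\exp\{-W/12\})$. The bound on $A_*(x)$ follows, with any fixed $c<c_0/12$. Partial summation then gives the convergence of the reciprocal sum.
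\end{proof}

\section{Proof of Theorem \ref{thm:harmonious}}

We need one more known result, a special case of \cite[Theorem 1.1]{Pollack2011}.

\begin{lemma}\label{lem:gcd}
There is a constant $\rho>0$ such that, for all large $x$ and all $Z>\log x$, at most $x/Z^\rho$ integers $n\le x$ have $\gcd(n,\sigma(n))>Z$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:harmonious}]
Put $\kappa:=c_2$. Let $n,n'\le x$ be a harmonious pair, and write $g:=\gcd(n,\sigma(n))$ and $g':=\gcd(n',\sigma(n'))$. By Lemma~\ref{lem:wirsing}, each integer belongs to at most $L(x)^{o(1)}$ such pairs. So Lemmas~\ref{lem:rankin} and~\ref{lem:gcd} allow us to assume, after discarding at most $xL(x)^{-\kappa+o(1)}$ pairs, that
\[ n>x^{2/3},\qquad H(\sigma(n))\le x^\kappa,\qquad g,g'\le L(x)^{1/\rho}. \]
Since $f(n)+f(n')=1$, the two fractions have the same denominator in lowest terms. That is, $\sigma(n)/g=\sigma(n')/g'$. This is a common divisor of $\sigma(n)$ and $\sigma(n')$, and it exceeds $x^{1/2}$. Put $M:=\sigma(n)g'=\sigma(n')g$. Then $n,n'\in\mathcal L(M)$, and
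\[ M\le X:=x(\log x)L(x)^{1/\rho}=x^{1+o(1)},\qquad H(M)\le x^\kappa g'\le x^{5\kappa/4}. \]
We apply Proposition~\ref{prop:count} with $k=2$, $\lambda=1$, and $5\kappa/4$ in place of $\kappa$. Here $\gamma=8\kappa$, so there are at most $x^{1-3\kappa+o(1)}$ possible values of $M$. By Lemma~\ref{lem:list}, each of them arises from at most $x^{5\kappa/2+o(1)}$ pairs. Thus at most $x^{1-\kappa/2+o(1)}$ pairs remain, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Dickson1913}
L.~E. Dickson, \emph{Amicable number triples}, Amer. Math. Monthly \textbf{20} (1913), 84--92.

\bibitem{Erdos1955}
P. Erd\H{o}s, \emph{On amicable numbers}, Publ. Math. Debrecen \textbf{4} (1955), 108--111.

\bibitem{Erdos1964}
\bysame, \emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{EPS1987}
P. Erd\H{o}s, C. Pomerance, and A. S\'ark\"ozy, \emph{On locally repeated values of certain arithmetic functions. II}, Acta Math. Hungar. \textbf{49} (1987), 251--259.

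\bibitem{HardyWright2008}
G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 6th ed., Oxford University Press, Oxford, 2008.

\bibitem{Kanold1954}
H.-J. Kanold, \emph{\"Uber die Dichten der Mengen der vollkommenen und der befreundeten Zahlen}, Math. Z. \textbf{61} (1954), 180--185.

\bibitem{KLPP2015}
M. Kozek, F. Luca, P. Pollack, and C. Pomerance, \emph{Harmonious pairs}, Int. J. Number Theory \textbf{11} (2015), 1633--1651.

\bibitem{LucaPollack2011}
F. Luca and P. Pollack, \emph{An arithmetic function arising from Carmichael's conjecture}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 697--714.

\bibitem{MontgomeryVaughan2007}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge Studies in Advanced Mathematics, vol.~97, Cambridge University Press, Cambridge, 2007.

\bibitem{Pollack2011}
P. Pollack, \emph{On the greatest common divisor of a number and its sum of divisors}, Michigan Math. J. \textbf{60} (2011), 199--214.

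\bibitem{Pollack2015}
\bysame, \emph{Remarks on fibers of the sum-of-divisors function}, Analytic Number Theory, Springer, Cham, 2015, pp.~305--320.

\bibitem{Pollack2026}
\bysame, \emph{Amicable numbers}, preprint (2026), arXiv:2610.05661.

\bibitem{Pomerance1980}
C. Pomerance, \emph{Popular values of Euler's function}, Mathematika \textbf{27} (1980), 84--89.

\bibitem{Pomerance1981}
\bysame, \emph{On the distribution of amicable numbers. II}, J. reine angew. Math. \textbf{325} (1981), 183--188.

\bibitem{Pomerance2015}
\bysame, \emph{On amicable numbers}, Analytic Number Theory, Springer, Cham, 2015, pp.~321--327.

\bibitem{Suzuki2018}
Y. Suzuki, \emph{On amicable tuples}, Illinois J. Math. \textbf{62} (2018), 225--252.

\bibitem{Wirsing1959}
E. Wirsing, \emph{Bemerkung zu der Arbeit \"uber vollkommene Zahlen}, Math. Ann. \textbf{137} (1959), 316--318.

\bibitem{Yanney1923}
B.~F. Yanney, \emph{Another definition of amicable numbers and some of their relations to Dickson's amicables}, Amer. Math. Monthly \textbf{30} (1923), 311--315.

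\end{thebibliography}
\end{document}
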